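\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\cW{\mathcal W}
\newcommand\cK{\mathcal K}
\newcommand\cC{\mathcal C}
\newcommand\BP{\mathcal B_\Phi}
\newcommand\fX{\mathfrak X}
\newcommand\Av{\mathsf A}
\newcommand\one{\boldsymbol 1}
\newcommand\cn[1]{\|#1\|_\square}
\newcommand\dc{\delta_\square}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\dd{\,\mathrm d}

\title[The cut metric on $\sigma$-finite measure spaces]
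{Equivalence, completeness and compactness in the cut metric on $\sigma$-finite measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson (2016) studied signed, unbounded graphons on $\sigma$-finite measure
spaces, and obtained results on completeness and compactness in the cut metric
under additional hypotheses. We give necessary and sufficient conditions for
both properties, with no such hypotheses. We also determine exactly which
classes $\{W:\int\Phi(W)\le1\}$, with $\Phi$ convex, are complete. In each
incomplete class, and also for normalised finite graphs, relative compactness is
a complete coanalytic property, so no criterion of Arzel\`a--Ascoli type exists.

Finally, we characterise equivalence on the whole completion of the space of
graphons. In particular, Janson's conjecture on common pull-backs holds for all
graphons.
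\end{abstract}

\maketitle

\section{Introduction}

Graphons were introduced as limits of dense graphs \cite{LS06}, and the
$[0,1]$-valued graphons on probability spaces form a compact space under the cut
metric \cite{LS07}. Two enlargements of this space are used for sparse graphs.
In \cite{BR,BCCZ} a graphon may take large values, and in \cite{VR,BCCH} it may
live on an infinite measure space. Compactness is lost in both cases, and the
space of all integrable graphons is not even complete.

Janson \cite{J} studied arbitrary signed integrable graphons on $\sigma$-finite
spaces, which is also our setting. He showed that the cut distance is attained
on Borel spaces, and deduced a description of equivalence
\cite[Theorems 5.1 and 5.6]{J}. He proved that a set is relatively complete if
it is uniformly integrable, or semiuniformly integrable and non-negative
\cite[Theorem 6.6]{J}, and he characterised the totally bounded sets
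\cite[Theorem 7.3]{J}. He left open the characterisation of complete sets and of
compact sets, and conjectured that equivalent graphons are, in a suitable sense,
pull-backs of one graphon \cite[Remark 5.4]{J}.

The closest other results are the following. On $[0,1]$, Borgs, Chayes, Cohn and
Zhao \cite[Appendix C]{BCCZ} proved that convergent sequences are uniformly
upper regular, and that uniformly upper regular sequences have convergent
subsequences. This describes relative compactness on $[0,1]$ through
subsequences. Mehrdad \cite{M} recently developed the case of $L\log L$. Borgs,
Chayes, Cohn and L.~M.~Lov\'asz \cite{BCCL} proved Janson's conjecture for
$[0,1]$-valued graphons, and remarked that their method should extend to signed
ones. Their compactness theorem concerns a different metric.

The present paper settles the three questions for all graphons.
Section~\ref{Sdef} contains definitions and introduces the completion.

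Section~\ref{Seq} extends the results of \cite{J} on equivalence to the
completion, and proves the conjecture there (Theorems \ref{Tatt} and \ref{Teq}).

Section~\ref{Scomplete} characterises the relatively complete sets
(Theorem~\ref{Tcomplete}). The key condition, \emph{cut integrability}, is a
form of uniform integrability tested only on unions of few rectangles. We then
find the exact range of Janson's completeness theorem among classes
$\{\int\Phi(W)\le1\}$ with $\Phi$ convex. Such a class is complete if and only
if $\Phi$ is superlinear at infinity and is not differentiable at $0$
(Theorem~\ref{TPhi}). When only the second condition fails, we identify the
completion as a space of functions.

Sections \ref{Scompact}--\ref{Spf} treat compactness. A set is relatively
compact if and only if it is cut integrable and has uniformly cut regular tails.
Equivalently, it is bounded and obeys the strong regularity lemma uniformly
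(Theorem~\ref{Tcompact}). These conditions quantify over all sequences of
parameters, and one would prefer a condition of the usual form ``for every
$\eps$ there is $B$ such that \dots''. Theorem~\ref{Tcoan} shows that there is
none, even for $[-1,1]$-valued graphons or for normalised finite graphs.

\section{Definitions and notation}\label{Sdef}

All measure spaces are $\sigma$-finite, and all sets and functions are
measurable. Functions that agree a.e.\ are identified. We let
$\N=\{1,2,\dots\}$ and give $\R_+$ Lebesgue measure. A space is \emph{Borel} if
it is isomorphic, as a measurable space, to a Borel subset of $\R$.

\subsection{Graphons and the cut metric}
A \emph{graphon} on $(S,\mu)$ is a symmetric integrable function $W:S^2\to\R$.
We write $|D|=\mu^2(D)$, $\ip{W,h}=\int Wh\dd\mu^2$ and $W[D]=\ip{W,\one_D}$.
The \emph{cut norm} is
\begin{equation}\label{cn}
\cn W=\sup_{A,B\subseteq S}|W[A\times B]|=\sup_{0\le f,g\le1}|\ip{W,f\otimes g}|.
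\end{equation}
If $S_j\uparrow S$, it suffices to use sets $A,B$ contained in some $S_j$. A
\emph{step graphon} is a symmetric linear combination of finitely many
indicators of rectangles with sides of finite measure. Step graphons are dense
in $L^1$-norm, and hence in cut norm.

The \emph{pull-back} by a measure-preserving map $\gf:S'\to S$ is
$W^\gf(x,y)=W(\gf(x),\gf(y))$. A \emph{trivial extension} $\tilde W$ extends $W$
by $0$ to a larger space $\tilde S$. A \emph{coupling} of two spaces is a pair
of measure-preserving maps into them from a common space. The \emph{cut metric}
is
\begin{equation}\label{dc}
\dc(W_1,W_2)=\inf\cn{\tilde W_1^{\gf_1}-\tilde W_2^{\gf_2}},
\end{equation}
with the infimum over all trivial extensions and all couplings $(\gf_1,\gf_2)$
of $\tilde S_1$ and $\tilde S_2$. It is a pseudo-metric \cite{BCCH}, and
graphons at distance $0$ are \emph{equivalent}. Metric notions refer to the
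space of equivalence classes of graphons unless we say otherwise. A set is
\emph{relatively complete} if each Cauchy sequence in it converges to a graphon.
Thus a set is relatively compact if and only if it is relatively complete and
totally bounded.

A set $\cW$ is \emph{semiuniformly integrable} if
$\sup_{W\in\cW}\|(|W|-k)_+\|_1\to0$ as $k\to\infty$, and \emph{uniformly
integrable} if it is also bounded in $L^1$. It has \emph{uniformly cut regular
tails} if for every $\eps>0$ there is $M$ such that each $W\in\cW$ satisfies
$\cn{W-W\one_{U\times U}}<\eps$ for some $U$ with $\mu(U)\le M$. Let $\cK_k$ be
the set of graphons bounded by $k$ on spaces of measure at most $k$, and let
$d_k(W)=\dc(W,\cK_k)$. We use three known facts.

\begin{itemize}
\item[(F1)] Every graphon is equivalent to a graphon on $\R_+$. For graphons on
$\R_+$ we have $\dc(W_1,W_2)=\inf_\gf\cn{W_1-W_2^\gf}$, over measure-preserving
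bijections $\gf$. (From \cite{BCCH}; see \cite[Propositions 2.3 and 2.4]{J}.)
\item[(F2)] The terms of a Cauchy sequence for $\dc$ can be replaced by
equivalent graphons on $\R_+$ that form a Cauchy sequence for the cut norm
\cite[Lemma 6.7]{J}.
\item[(F3)] Each $\cK_k$ is totally bounded, and $\cW$ is totally bounded if and
only if $\sup_{W\in\cW}d_k(W)\to0$. In that case $\cW$ has uniformly cut regular
tails \cite[Theorem 7.3]{J}.
\end{itemize}

For $W$ locally integrable on $\R_+^2$, let $\Av_mW$ be the average of $W$ on
each dyadic square of side $2^{-m}$ in $[0,2^m)^2$, and $0$ elsewhere. Then
$\Av_mW\to W$ a.e. For a graphon $W$ the convergence holds in $L^1$ too, and
\begin{equation}\label{av}
\|\Av_mW\|_\infty\le4^m\cn W,\qquad \|\Av_mW\|_1\le16^m\cn W.
\end{equation}

\subsection{Generalised graphons}
Let $\fX(S)$ be the completion, for the cut norm, of the space of graphons on
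$S$; cf.\ \cite[Remark 6.10]{J}. We call its elements \emph{generalised
graphons}. For $X\in\fX(S)$ we define by continuity $\ip{X,f\otimes g}$ for
bounded $f,g$, and $X[D]$ for finite unions $D$ of rectangles. Formula
\eqref{cn} and the sentence following it remain true, so these numbers determine
$X$.

The integral operator $T_W:L^\infty(S)\to L^1(S)$ has norm at most $4\cn W$.
Hence there is an operator $T_X$ with $\int fT_Xg\dd\mu=\ip{X,f\otimes g}$. It
is a norm limit of operators of finite rank, so its range is separable.

Pull-backs and trivial extensions preserve the cut norm, and the restriction
$W|_U$ to $U^2$ does not increase it. These operations therefore extend to
generalised graphons.

Let $\gf:(S',\mu')\to(S,\mu)$ be measure-preserving. For $f\in L^\infty(S')$,
let $f_\gf$ be the density of the image of $f\mu'$ with respect to $\mu$. The
map $f\mapsto f_\gf$ is linear and positive, and $(g\circ\gf)_\gf=g$. Using
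$\gf\times\gf$ in the same way, a graphon $X'$ on $S'$ gives a graphon $X'_\gf$
on $S$. For graphons $X$ on $S$ and $X'$ on $S'$,
\begin{equation}\label{adj}
\begin{split}
\ip{X^\gf,f\otimes g}&=\ip{X,f_\gf\otimes g_\gf},\\
\ip{X'_\gf,f\otimes g}&=\ip{X',(f\circ\gf)\otimes(g\circ\gf)}.
\end{split}
\end{equation}
Thus $X'\mapsto X'_\gf$ is a contraction for the cut norm, and both this map and
\eqref{adj} extend to generalised graphons. Note that $(X^\gf)_\gf=X$.

We define $\dc$ and equivalence for generalised graphons by \eqref{dc}.

\begin{proposition}\label{Pcompl}
The equivalence classes of generalised graphons form the completion of the
metric space of graphons.
\end{proposition}

\begin{proof}
If $X_i\in\fX(S_i)$ and $W_i$ is a graphon on $S_i$, then
\[
|\dc(X_1,X_2)-\dc(W_1,W_2)|\le\cn{X_1-W_1}+\cn{X_2-W_2}.
\]
Hence the triangle inequality persists, and the graphons are dense. By (F2),
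each Cauchy sequence of graphons converges to an element of $\fX(\R_+)$.
\end{proof}

\section{Equivalence}\label{Seq}

The first theorem extends \cite[Theorem 5.1]{J}. Like the proof there, ours
takes a vague limit of couplings.

\begin{theorem}\label{Tatt}
For generalised graphons $X_1,X_2$ on Borel spaces $(S_1,\mu_1)$ and
$(S_2,\mu_2)$, the infimum in \eqref{dc} is attained.
\end{theorem}

\begin{proof}
Split $S_i$ into countably many sets of finite measure, and embed the $j$th of
them in $[2j,2j+1]$. We may thus assume that $S_i\subseteq\R$ and that $\mu_i$
is locally finite on $\R$.

Call a measure $\nu$ on $S_1\times S_2$ a \emph{partial coupling} if its
marginals satisfy $\nu_i\le\mu_i$. Let $Z_\nu$ be the disjoint union of
\[
(S_1\times S_2,\nu),\qquad (S_1,\mu_1-\nu_1),\qquad (S_2,\mu_2-\nu_2).
\]
Extend $S_1$ by a copy of the third piece, and $S_2$ by a copy of the second.
The projections and identity maps give a coupling of these extensions, defined
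on $Z_\nu$. Let $\Delta(\nu)$ be the corresponding cut norm in \eqref{dc}.

Conversely, take any coupling $(\gf_1,\gf_2)$ of trivial extensions, defined on
$\Omega$, and put $\Omega_i=\gf_i^{-1}(S_i)$. The image under $(\gf_1,\gf_2)$ of
the measure on $\Omega_1\cap\Omega_2$ is a partial coupling $\nu$. The natural
map $\Omega_1\cup\Omega_2\to Z_\nu$ is measure-preserving, and
$\tilde X_1^{\gf_1}-\tilde X_2^{\gf_2}$ is the trivial extension of the
pull-back of the difference on $Z_\nu$. Consequently
$\dc(X_1,X_2)=\inf_\nu\Delta(\nu)$.

A minimising sequence is uniformly bounded on compact subsets of $\R^2$, so it
has a subsequence $\nu^n$ converging vaguely to a measure $\nu$. Testing against
products of continuous functions with compact support shows that $\nu$ is a
partial coupling. For $0\le f,g\le1$ and any partial coupling $\rho$,
\[
\int|f\otimes g-\one_{A\times B}|\dd\rho
\le\|f-\one_A\|_{L^1(\mu_1)}+\|g-\one_B\|_{L^1(\mu_2)}.
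\]
Approximating indicators by such continuous functions, we get
$\nu^n(A\times B)\to\nu(A\times B)$ whenever $\mu_1(A),\mu_2(B)<\infty$.

If $X_1,X_2$ are step graphons with steps $A_a$ and $B_b$, then $\Delta(\nu)$ is
the maximum of the absolute values of finitely many polynomials in the numbers
$\nu(A_a\times B_b)$. Hence $\Delta(\nu^n)\to\Delta(\nu)$. The same follows for
general $X_i$, since replacing $X_i$ by a step graphon $W_i$ changes $\Delta$ by
at most $\cn{X_i-W_i}$, uniformly in $\nu$. So $\nu$ is a minimiser.
\end{proof}

We can now prove the conjecture in \cite[Remark 5.4]{J}. The next theorem is due
to \cite{BCL} for bounded graphons on probability spaces, and to
\cite[Theorem 8.1]{BCCL} for $[0,1]$-valued graphons on $\sigma$-finite spaces.
The passage to subsets $S_i'$ is necessary, by \cite[Example 5.11]{J}.

\begin{theorem}\label{Teq}
Two generalised graphons $X_1,X_2$ on arbitrary $\sigma$-finite spaces $S_1,S_2$
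are equivalent if and only if there exist a generalised graphon $Y$ on a Borel
space $Z$, sets $S_i'\subseteq S_i$ and measure-preserving maps
$\psi_i:S_i'\to Z$ such that $X_i$ is the trivial extension of $Y^{\psi_i}$,
$i=1,2$.

If one of $X_1,X_2,Y$ is a graphon, then all three are.
\end{theorem}

The proof adapts the construction of canonical versions in \cite{BCL,J13,BCCL}.
A generalised graphon has no rows $W(x,\cdot)$, and we use the range of $T_X$
instead.

\begin{lemma}\label{Lfactor}
Let $X\in\fX(S)$, and let $u_1,u_2,\dots$ be a dense sequence in the range of
$T_X$. Put $\psi=(u_j)_j$, $Z=\R^\N\setminus\{0\}$ and $S'=\psi^{-1}(Z)$. Give
$Z$ the image of the measure on $S'$. Then $Z$ is $\sigma$-finite, and $X$ is
the trivial extension of $Y^\psi$, where $Y=(X|_{S'})_\psi$.
\end{lemma}

\begin{proof}
The sets $\{z:|z_j|>1/m\}$ have finite measure and cover $Z$. For
$f\in L^\infty(S)$, let $Pf=(f|_{S'})_\psi\circ\psi$ on $S'$ and $Pf=0$
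elsewhere. By \eqref{adj}, the trivial extension of $Y^\psi$ takes the value
$\ip{X,Pf\otimes Pg}$ at $f\otimes g$.

Each $u_j$ is an integrable function of $\psi$ that vanishes off $S'$, so
$\int u_jPf=\int u_jf$. By density, $\ip{X,Pf\otimes g}=\ip{X,f\otimes g}$ for
all bounded $f,g$. By symmetry, $\ip{X,Pf\otimes Pg}=\ip{X,f\otimes g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Teq}]
The condition clearly implies equivalence. It also gives
$Y=(X_i|_{S_i'})_{\psi_i}$, from which the last assertion follows.

Suppose that $X_1$ and $X_2$ are equivalent. Representations of the stated kind
can be composed, so by Lemma~\ref{Lfactor} we may assume that $S_1$ and $S_2$
are Borel. Theorem~\ref{Tatt} then gives a coupling with
$\tilde X_1^{\gf_1}=\tilde X_2^{\gf_2}=:X$. By \eqref{adj},
\[
T_Xg=(T_{\tilde X_i}g_{\gf_i})\circ\gf_i .
\]
Since $g\mapsto g_{\gf_i}$ is onto, $u\mapsto u\circ\gf_i$ maps the range of
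$T_{\tilde X_i}$ isometrically onto the range of $T_X$.

Choose a dense sequence $(u_j)$ in the latter, and write
$u_j=u_{ij}\circ\gf_i$, where $u_{ij}$ is in the range of $T_{\tilde X_i}$ and
vanishes off $S_i$. Apply Lemma~\ref{Lfactor} to $X_i$ and
$\psi_i=(u_{ij})_j$, obtaining $Y_i$. We have
$\psi_i\circ\gf_i=\psi:=(u_j)_j$ a.e., so $\psi_1$ and $\psi_2$ induce the same
measure on $Z$. If $f,g$ are bounded functions on $\R^\N$ that vanish at $0$,
then \eqref{adj} yields
\[
\ip{Y_i,f\otimes g}=\ip{X,(f\circ\psi)\otimes(g\circ\psi)},\qquad i=1,2.
\]
Hence $Y_1=Y_2$.
\end{proof}

In particular, the property of being a graphon is preserved by equivalence, and
equivalent graphons have the same distribution of non-zero values.

\section{Completeness}\label{Scomplete}

\subsection{Relatively complete sets}
Say that $D\subseteq S^2$ has \emph{order} at most $\ell$ if
$D=\bigcup_{i=1}^\ell A_i\times B_i$ with $A_1,\dots,A_\ell$ pairwise disjoint.
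Any union of $m$ rectangles has order at most $2^m$. For $k,\ell\in\N$, define
\begin{equation}\label{om}
\omega_{k,\ell}(X)=\sup\bigl\{|X[D]|-k\min(1,|D|):D\text{ has order at most }\ell\bigr\},
\end{equation}
and let $\omega_k=\sup_\ell\omega_{k,\ell}$. The numbers $\omega_{k,\ell}(X)$
are non-negative, decreasing in $k$ and increasing in $\ell$. For a graphon $W$,
considering $|D|\ge1$ and $|D|<1$ separately shows that
\begin{equation}\label{ui}
\omega_k(W)\le\|(|W|-k)_+\|_1\qquad\text{if }k\ge\|W\|_1.
\end{equation}

\begin{definition}\label{Dci}
A set $\cW$ of graphons is \emph{cut integrable} if, for every sequence
$(\ell_k)$ of positive integers,
\[
\lim_{N\to\infty}\ \sup_{W\in\cW}\ \min_{k\le N}\ \omega_{k,\ell_k}(W)=0 .
\]
\end{definition}

Here $k$ may depend on $W$, and $N$ on the sequence $(\ell_k)$. This order of
quantifiers is that of metastability \cite{Tao}. See \cite{DI} for its general
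connection with compactness, and \cite{Tow} for its use with absolutely
continuous measures.

\begin{theorem}\label{Tcomplete}
For any set $\cW$ of graphons, the following are equivalent.
\begin{enumerate}
\item $\cW$ is relatively complete.
\item Every totally bounded subset of $\cW$ is cut integrable.
\item For every $\eps>0$, every sequence $(\ell_k)$ in $\N$ and every sequence
of positive numbers $\theta_k\to0$, there is $N$ such that each $W\in\cW$
satisfies $\omega_{k,\ell_k}(W)<\eps$ or $d_k(W)>\theta_k$ for some $k\le N$.
\end{enumerate}
In particular, every cut integrable set is relatively complete.
\end{theorem}

By \eqref{ui}, uniformly integrable sets are cut integrable. A totally bounded
set of non-negative graphons is bounded in $L^1$. Hence the theorem contains
both criteria in \cite[Theorem 6.6(i)--(ii)]{J}. We need two lemmas for the
proof.

\begin{lemma}\label{Llip}
For generalised graphons on any spaces,
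\[
|\omega_{k,\ell}(X_1)-\omega_{k,\ell}(X_2)|\le\ell\,\dc(X_1,X_2).
\]
\end{lemma}

\begin{proof}
On a fixed space the left side is at most $\ell\cn{X_1-X_2}$. It therefore
suffices to show that $\omega_{k,\ell}(W)$ is unchanged by trivial extensions
and pull-backs of a graphon $W$. For a trivial extension, intersect $D$ with
$S^2$. For a pull-back by $\gf:S'\to S$, taking preimages gives
$\omega_{k,\ell}(W^\gf)\ge\omega_{k,\ell}(W)$.

For the converse, let $D'=\bigcup_{i\le\ell}A_i\times B_i\subseteq(S')^2$ with
the $A_i$ disjoint. Put
\[
f_i=(\one_{A_i})_\gf,\qquad g_i=(\one_{B_i})_\gf,\qquad
h=\sum_{i\le\ell}f_i\otimes g_i .
\]
Then $W^\gf[D']=\ip{W,h}$ and $|D'|=\int h$. The partial sums
$F_i=f_1+\dots+f_i$, with $F_0=0$, increase and are at most $1$, and
$0\le g_i\le1$. Hence the sets
\[
D_{s,t}=\bigcup_{i\le\ell}\{F_{i-1}\le s<F_i\}\times\{g_i>t\}
\]
have order at most $\ell$, and $h=\int_0^1\!\int_0^1\one_{D_{s,t}}\dd s\dd t$.
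By Fubini's theorem and the concavity of $\min(1,\cdot)$,
\begin{align*}
|W^\gf[D']|&\le\omega_{k,\ell}(W)+k\int_0^1\!\!\int_0^1\min(1,|D_{s,t}|)\dd s\dd t\\
&\le\omega_{k,\ell}(W)+k\min(1,|D'|).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{LRN}
A generalised graphon $X$ is a graphon if and only if $\omega_k(X)\to0$ as
$k\to\infty$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{ui}. Suppose that $\omega_k(X)\to0$, and choose
sets $S_j\uparrow S$ of finite measure. On the algebra of finite unions of
rectangles in $S_j^2$, the function $D\mapsto X[D]$ is additive and satisfies
\begin{equation}\label{ac}
|X[D]|\le\omega_k(X)+k\min(1,|D|),\qquad k\in\N.
\end{equation}
It is thus uniformly continuous for the pseudo-metric $|D\triangle D'|$. So it
extends to an additive function on all measurable subsets of $S_j^2$, still
satisfying \eqref{ac}. By \eqref{ac}, the extension is an absolutely continuous
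signed measure.

Its density $W_j$ is symmetric, and $\|W_j\|_1\le2(\omega_k(X)+k)$ for every
$k$. The $W_j$ are consistent, so they are restrictions of one graphon $W$.
Since $X$ and $W$ agree on all rectangles in every $S_j^2$, we have $X=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcomplete}]
(i)$\Rightarrow$(iii). If (iii) fails, there are $W_N\in\cW$ such that
$\omega_{k,\ell_k}(W_N)\ge\eps$ and $d_k(W_N)\le\theta_k$ for all $k\le N$. For
each $k$, all but finitely many $W_N$ are within $\theta_k$ of the totally
bounded set $\cK_k$. Hence $(W_N)$ has a Cauchy subsequence, which converges to
a graphon $W$. Lemma~\ref{Llip} gives $\omega_{k,\ell_k}(W)\ge\eps$ for all $k$,
contrary to Lemma~\ref{LRN}.

(iii)$\Rightarrow$(ii). For a totally bounded $\cW'\subseteq\cW$, take
$\theta_k=1/k+\sup_{W\in\cW'}d_k(W)$. This tends to $0$ by (F3).

(ii)$\Rightarrow$(i). A Cauchy sequence $(W_n)$ in $\cW$ is totally bounded, and
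it has a limit $X$ by Proposition~\ref{Pcompl}. Suppose that $X$ is not a
graphon. By Lemma~\ref{LRN} there are $\eps>0$ and integers $\ell_k$ such that
$\omega_{k,\ell_k}(X)>\eps$ for every $k$. For each $N$, Lemma~\ref{Llip} then
gives $\min_{k\le N}\omega_{k,\ell_k}(W_n)>\eps$ for large $n$. So $\{W_n\}$ is
not cut integrable, contrary to (ii).
\end{proof}

\subsection{Classes defined by a convex function}
We first show that the cut metric makes sense for certain non-integrable
functions. A \emph{cut-bounded kernel} is a symmetric function $W$ on $S^2$ that
is integrable on $U^2$ whenever $\mu(U)<\infty$, and for which
\[
\cn W:=\sup_{\mu(A),\mu(B)<\infty}|W[A\times B]|<\infty .
\]
No decay at infinity is assumed. It follows from a classical argument of
Littlewood and Orlicz.

\begin{lemma}\label{Ltail}
Let $W$ be a cut-bounded kernel, and let $S_j\uparrow S$ have finite measure.
Then $W_j=W\one_{S_j\times S_j}$ is a Cauchy sequence for the cut norm.
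\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and $i_1<j_1\le i_2<j_2\le\dots$ with
$\cn{W_{j_n}-W_{i_n}}>2\eps$. By the symmetry of $W$, there are then sets
$A_n\subseteq S_{j_n}\setminus S_{i_n}$ and $B_n\subseteq S_{j_n}$ with
$|W[A_n\times B_n]|>\eps$.

Fix $N$. For $n\le N$ and $y\in S_{j_N}$, let
$u_n(y)=\int_{A_n}W(x,y)\dd\mu(x)$. Then $\|u_n\|_1>\eps$. Since the $A_n$ are
disjoint, $\|\sum_{n\le N}\pm u_n\|_1\le4\cn W$ for all choices of signs.
Average over the signs. Khintchine's inequality gives
\[
4\cn W\ge\frac1{\sqrt3}\int\Bigl(\sum_{n\le N}u_n^2\Bigr)^{1/2}\dd\mu
\ge\frac1{\sqrt{3N}}\sum_{n\le N}\|u_n\|_1\ge\eps\sqrt{N/3},
\]
which is false for large $N$.
\end{proof}

The limit of $W_j$ agrees with $W$ on all rectangles with sides of finite
measure. We identify $W$ with this generalised graphon.

Let $\Phi:\R\to[0,\infty]$ be convex and lower semicontinuous, with $\Phi(0)=0$.
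Let $\BP$ be the set of all graphons with $\int\Phi(W)\dd\mu^2\le1$, and
consider the conditions
\begin{align}
&\Phi(t)/|t|\to\infty\quad\text{as }|t|\to\infty,\tag{$\Phi1$}\label{P1}\\
&\lim_{t\downarrow0}\bigl(\Phi(t)+\Phi(-t)\bigr)/t>0.\tag{$\Phi2$}\label{P2}
\end{align}
By convexity, $\Phi(t)/t$ and $\Phi(-t)/t$ are non-decreasing for $t>0$.

\begin{theorem}\label{TPhi}
With $\Phi$ as above, the following hold.
\begin{enumerate}
\item Under \eqref{P1}, the completion of $\BP$ consists, up to equivalence, of
the cut-bounded kernels with $\int\Phi(W)\le1$.
\item If both \eqref{P1} and \eqref{P2} hold, then $\BP$ is complete.
\item If either condition fails, then $\BP$ is not complete, neither for $\dc$
nor for any other metric that induces the same topology.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
(i). By Lemma~\ref{Ltail}, each such kernel is a limit of graphons in $\BP$.

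Conversely, let $(W_n)$ be a Cauchy sequence in $\BP$. By (F2) and
Theorem~\ref{Teq}, we may assume that $W_n\to X$ in $\fX(\R_+)$. For each
$\gamma>0$, condition \eqref{P1} gives $B$ such that $|t|\le B+\gamma\Phi(t)$
for all $t$. Hence $|X[D]|\le\gamma+B|D|$ for every finite union $D$ of
rectangles. If $U$ has finite measure, it follows that $\omega_k(X|_U)\to0$, so
$X|_U$ is a graphon by Lemma~\ref{LRN}.

The graphons $X|_{[0,j]}$ are restrictions of one function $W$. For any $U$ of
finite measure, $W$ agrees a.e.\ on $U^2$ with $X|_U$. Thus $W$ is a cut-bounded
kernel representing $X$. Jensen's inequality gives $\int\Phi(\Av_mW_n)\le1$.
Let first $n\to\infty$ and then $m\to\infty$. Fatou's lemma and lower
semicontinuity yield $\int\Phi(W)\le1$.

(ii). By \eqref{P2}, there is $c>0$ such that $\Phi(t)\ge c|t|$ on one of the
two half-lines. So for a kernel $W$ as in (i), the positive or the negative part
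is integrable. Since $|W[S_j^2]|\le\cn W$ for all $j$, so is the other part.
Hence $W\in\BP$.
\end{proof}

Part (iii) is proved in Section~\ref{Spf}.

\begin{example}[bounded and $L^p$-bounded graphons]
The complete classes in \cite[Theorem 6.6(iii)--(v)]{J} are sets $\BP$ as in
(ii), or intersections of such sets with closed $L^p$-balls. The
$[-1,1]$-valued graphons, and the unit ball of $L^p$ for $1<p<\infty$, satisfy
\eqref{P1} but not \eqref{P2}. By (i), their completions consist of all
cut-bounded kernels obeying the same bound.

More generally, a semiuniformly integrable set lies in $\BP$ for
$\Phi(t)=\sum_n(|t|-b_n)_+$, if $b_n$ grows fast enough. Thus the assumption of
non-negativity in \cite[Theorem 6.6(ii)]{J} can be dropped, provided that
cut-bounded kernels are admitted as limits.
\end{example}

\section{Compactness}\label{Scompact}

\subsection{Relatively compact sets}
The next theorem removes the integrability and sign hypotheses from
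\cite[Theorems 7.5--7.7]{J}.

\begin{theorem}\label{Tcompact}
For any set $\cW$ of graphons, the following are equivalent.
\begin{enumerate}
\item $\cW$ is relatively compact for the cut metric.
\item $\cW$ is cut integrable and has uniformly cut regular tails.
\item $\sup_{W\in\cW}\cn W<\infty$, and for every $\eps>0$ and every sequence
$(\eta_k)$ of positive numbers there is $N$ with the following property. Each
$W\in\cW$ is equivalent to a graphon $W'$ on $\R_+$ such that, for some
$k\le m\le N$,
\begin{equation}\label{strong}
\|\Av_mW'-\Av_kW'\|_1<\eps,\qquad\cn{W'-\Av_mW'}<\eta_k .
\end{equation}
\item There is a set of graphons on $\R_+$ that is compact for the cut norm and
contains a graphon equivalent to each $W\in\cW$.
\end{enumerate}
\end{theorem}

Condition (iii) is the conclusion of the strong regularity lemma of
\cite{AFKS}, with the parts of the two partitions laid out as dyadic intervals.
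For $[0,1]$-valued graphons on $[0,1]$, that lemma was derived from compactness
in \cite{LS07}. The theorem shows that the implication can be reversed.

To pass from (ii) to total boundedness we use a signed dense model lemma. Such
lemmas go back to \cite{GT}, and a related regularity lemma is
\cite[Theorem C.11]{BCCZ}. The proof combines the boosting argument of
\cite{TTV} with a truncated quadratic energy as in \cite{Scott}.

\begin{lemma}\label{Ldense}
Let $W$ be a graphon on $(S,\mu)$ with $\mu(S)\le M$, let $\eps,M>0$, and let
$T>k^2M^4/(4\eps^2)$ be an integer. If $\omega_{k,2^T}(W)\le\eps$, then there is
a graphon $V$ on $S$ with $|V|\le k$ and $\cn{W-V}\le4\eps$.
\end{lemma}

\begin{proof}
Let $p(u)=\max(-k,\min(k,u))$ and $P(u)=\int_0^up$. Then
\begin{equation}\label{huber}
P(u+v)\le P(u)+p(u)v+v^2/2,\qquad P(u)\ge k|u|-k^2/2 .
\end{equation}
For bounded $h$ on $S^2$, put $J(h)=\int P(h)\dd\mu^2-\ip{W,h}$.

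Suppose that no $V$ exists. Then $\cn{W-p(h)}>4\eps$ for every bounded $h$,
since otherwise we could symmetrise $p(h)$. Let $\alpha=2\eps/M^2$ and $h_0=0$.
Given $h_t$, choose a rectangle $R_t$ and a sign $s_t$ with
$s_t\int_{R_t}(W-p(h_t))>4\eps$, and put $h_{t+1}=h_t+\alpha s_t\one_{R_t}$. By
\eqref{huber},
\[
J(h_{t+1})-J(h_t)\le-4\alpha\eps+\alpha^2M^2/2=-3\alpha\eps .
\]
Thus $h=h_T$ satisfies $J(h)\le-3T\alpha\eps$.

The first sides of $R_0,\dots,R_{T-1}$ cut $S$ into at most $2^T$ sets, on each
of which $h(x,\cdot)$ does not depend on $x$. Hence all level sets of $h$ have
order at most $2^T$. Since $|h|\le T\alpha$,
\[
\ip{W,h}=\int_0^{T\alpha}\bigl(W[\{h>u\}]-W[\{h<-u\}]\bigr)\dd u
\le2T\alpha\eps+k\|h\|_1 .
\]
Now \eqref{huber} gives $J(h)\ge-2T\alpha\eps-k^2M^2/2$. The two bounds imply
$T\alpha\eps\le k^2M^2/2$, that is, $T\le k^2M^4/(4\eps^2)$. This is a
contradiction.
\end{proof}

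\begin{proof}[Proof of Theorem~\ref{Tcompact}]
(i)$\Rightarrow$(ii). Use Theorem~\ref{Tcomplete} and (F3).

(ii)$\Rightarrow$(i). By Theorem~\ref{Tcomplete}, only total boundedness needs
proof. Given $\eps>0$, take $M>0$ from the definition of uniformly cut regular
tails. Let $\ell_k=2^{T_k}$, with integers $T_k>k^2M^4/(4\eps^2)$. There is $N$
such that each $W\in\cW$ has $\omega_{k,\ell_k}(W)\le\eps$ for some $k\le N$.
Choose $U$ with $\mu(U)\le M$ and $\cn{W-W\one_{U\times U}}<\eps$, and apply
Lemma~\ref{Ldense} to $W|_U$. This gives $d_j(W)\le5\eps$ for all
$j\ge\max(M,N)$, and (F3) applies.

(i)$\Rightarrow$(iv). Let $K$ be the compact closure of $\cW$. Choose finite
sets $F_n\subseteq K$ such that each point of $K$ is at distance less than
$2^{-n}$ from $F_n$. Consider the finite sequences $(V_1,\dots,V_n)$ with
$V_i\in F_i$ and $\dc(V_i,V_{i+1})<2^{1-i}$ for $i<n$. Using (F1) inductively,
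assign to each of them a graphon on $\R_+$ equivalent to $V_n$, at cut norm
distance less than $2^{2-n}$ from the graphon assigned to
$(V_1,\dots,V_{n-1})$.

The infinite sequences satisfying the same conditions form a compact subset of
$\prod_nF_n$. Along these, the assigned graphons converge uniformly in
$\fX(\R_+)$, so the set $L$ of limits is compact for the cut norm. Each element
of $L$ is equivalent to a point of $K$, and is therefore a graphon by
Theorem~\ref{Teq}. Finally, given $W\in\cW$, choose $V_n\in F_n$ with
$\dc(V_n,W)<2^{-n}$. This sequence yields an element of $L$ equivalent to $W$.

(iv)$\Rightarrow$(iii). Boundedness is clear, since $\cn W=\dc(W,0)$. For a
graphon $W'$ on $\R_+$, choose $k$ with $\|W'-\Av_kW'\|_1<\eps/2$, and then
$m\ge k$ with $\|W'-\Av_mW'\|_1<\min(\eps/2,\eta_k)$. Then \eqref{strong} holds.
For fixed $k$ and $m$, condition \eqref{strong} defines an open set for the cut
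norm, by \eqref{av}. Finitely many of these sets cover the compact set in (iv).

(iii)$\Rightarrow$(i). Let $C\in\N$ bound the cut norms. Taking $\eta_k=\eps$
and using \eqref{av}, we get $\sup_{W\in\cW}d_j(W)\le2\eps$ for large $j$. So
$\cW$ is totally bounded.

Next, given $\eps$ and $(\ell_j)$, put $j(k)=16^kC$ and
$\eta_k=\eps/\ell_{j(k)}$. Let $W'$ satisfy \eqref{strong}, and write $j=j(k)$.
By \eqref{av}, $|(\Av_kW')[D]|\le j\min(1,|D|)$ for every $D$. Hence
\[
\omega_{j,\ell_j}(W)=\omega_{j,\ell_j}(W')\le\eps+\ell_j\eta_k=2\eps,
\]
with $j\le16^NC$. Thus $\cW$ is cut integrable, and so relatively complete.
\end{proof}

\subsection{There is no simpler criterion}
Let $\cC$ be a countable set of graphons. Give $\cC$ the discrete topology and
$\cC^\N$ the product topology. Let $\mathrm{RC}(\cC)\subseteq\cC^\N$ consist of
the sequences whose terms form a relatively compact set for the cut metric.

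A subset of a Polish space is \emph{analytic} if it is a projection of a Borel
set, and \emph{coanalytic} if its complement is analytic. A coanalytic set is
\emph{complete} if every coanalytic subset of $\N^\N$ is a continuous preimage
of it. A complete coanalytic set is not analytic; see \cite{K}.

The \emph{normalised graphon} of a finite simple graph with at least one edge is
its adjacency matrix, scaled to have integral $1$ for the uniform probability
measure on the vertices.

\begin{theorem}\label{Tcoan}
The set $\mathrm{RC}(\cC)$ is always coanalytic. It is complete coanalytic
\begin{enumerate}
\item if $\cC$ is the set of normalised graphons of finite simple graphs;
\item for some countable $\cC\subseteq\BP$, whenever \eqref{P1} or \eqref{P2}
fails.
\end{enumerate}
The same holds with relative completeness in place of relative compactness.
\end{theorem}

\begin{remark}
Consider a condition built by countable conjunctions and disjunctions from
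statements, however complicated, that each involve finitely many terms of the
sequence. Such a condition is Borel. This covers every condition of the form
``for every $\eps$ there is $B$ such that each term satisfies \dots''. If one
may also ask for the existence of a modulus, as in uniform upper regularity
\cite{BCCZ}, the condition is still analytic. By Theorem~\ref{Tcoan}, none of
these can characterise relative compactness or relative completeness. The
quantifier over all sequences in Definition~\ref{Dci} is therefore unavoidable.

For the classes $\BP$ this gives a dichotomy. If \eqref{P1} and \eqref{P2} hold,
a subset is relatively compact exactly when it has uniformly cut regular tails,
by Theorem~\ref{TPhi}(ii) and \cite[Corollary 7.4]{J}. Otherwise no analytic
criterion exists.
\end{remark}

\section{Proofs of Theorems \ref{TPhi}\textup{(iii)} and \ref{Tcoan}}\label{Spf}

We turn the non-convergent Cauchy sequences of \cite[Proposition 2.12]{BCCZ} and
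\cite[Examples 6.11--6.13]{J} into families indexed by the Cantor space $2^\N$
of subsets of $\N$.

\begin{lemma}\label{Lcantor}
Suppose that \eqref{P1} or \eqref{P2} fails. Then there are a space $S$ and a
continuous map $A\mapsto W_A$ from $2^\N$ to $\fX(S)$ such that:
\begin{enumerate}
\item $W_A\in\BP$ if $A$ is finite, and $W_A$ is not a graphon if $A$ is
infinite;
\item $W_A$ and $W_{A\cup\{j\}}$ are not equivalent if $A$ is finite and
$j\notin A$.
\end{enumerate}
For $\Phi(t)=|t|$, we may also arrange that $W_A$ is equivalent to the
normalised graphon of a finite simple graph for each finite $A\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $U_j$ be the normalised graphon of the Paley graph on $q=9^j$ vertices, and
let $\Omega_j$ be its probability space. This graph is regular of degree
$(q-1)/2$, and its other eigenvalues are $(-1\pm\sqrt q)/2$. Hence
\[
\cn{U_j-1}\le\frac1{\sqrt q-1}\le2^{-j}.
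\]
The support of $U_j$ has measure less than $1/2$. Moreover, $|U_j-1|\le2$ and
$1\le\|U_j-1\|_1\le2$.

In each of the two cases below, we define $W_A$ for finite $A$ so that
\begin{equation}\label{step}
\cn{W_{A\cup\{j\}}-W_A}\le2^{-j}.
\end{equation}
The map is then uniformly continuous, and it extends to $2^\N$. For infinite
$A$, we write $A_m$ for the set of its first $m$ elements.

\emph{Case 1: \eqref{P1} fails.} On $S=\prod_j\Omega_j$, let
\[
W_A(x,y)=\prod_{j\in A}U_j(x_j,y_j).
\]
Then $W_A\ge0$ and $\int W_A=1$. For $A\neq\emptyset$, it is a pull-back of the
normalised graphon of a categorical product of Paley graphs. If $j\notin A$,
then
\[
W_{A\cup\{j\}}(x,y)-W_A(x,y)=W_A(x,y)\bigl(U_j(x_j,y_j)-1\bigr).
\]
Integrating over a rectangle, first in $(x_j,y_j)$, gives \eqref{step}.

For infinite $A$, the support $D_m$ of $W_{A_m}$ is a finite union of
rectangles. We have $|D_m|\le2^{-m}$, whereas
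$W_A[D_m]=\lim_nW_{A_n}[D_m]=1$. So $W_A$ is not a graphon.

Since \eqref{P1} fails, $\Phi(t)\le C|t|$ on a half-line for some $C\ge1$.
Multiplying the whole family by $1/C$ or $-1/C$ puts its graphons in $\BP$. For
$\Phi(t)=|t|$ no multiplication is needed.

\emph{Case 2: \eqref{P2} fails.} Choose $c_j>0$ such that
$\Phi(t)\le2^{-j-1}|t|$ for $|t|\le2c_j^2$. Multiply the measure on $\Omega_j$
by $1/c_j$, and put $V_j=c_j^2(U_j-1)$. Then $V_j$ has the same cut norm and
$L^1$-norm as $U_j-1$ had, and $\int\Phi(V_j)\le2^{-j}$.

On the disjoint union $S$ of the $\Omega_j$, let $W_A=\sum_{j\in A}V_j$, with
each $V_j$ extended by $0$. Then $W_A\in\BP$ and \eqref{step} holds. For
infinite $A$, the restriction of $W_A$ to $\bigcup_{j\in A_m}\Omega_j$ has
$L^1$-norm at least $m$. So $W_A$ is not a graphon.

In both cases (ii) holds, because the two supports have different measures.
\end{proof}

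\begin{proof}[Proof of Theorem~\ref{TPhi}\textup{(iii)}]
The image of $2^\N$ is compact in the completion. By Lemma~\ref{Lcantor} and
Theorem~\ref{Teq}, its intersection with the space of graphons consists of the
classes of $W_A$ with $A$ finite. These form a countable closed subset of $\BP$.
It has no isolated points, since $W_{A\cup\{j\}}\to W_A$ as $j\to\infty$. By
Baire's theorem, a complete metric space has no such non-empty subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcoan}]
Theorem~\ref{Tcompact}(ii) and Theorem~\ref{Tcomplete}(iii) express the two
properties by universal quantifiers over sequences, followed by Borel
conditions. Hence both properties are coanalytic.

For completeness we follow Hurewicz's classical argument for compact sets of
rationals. A \emph{tree} is a set of finite sequences in $\N$ that is closed
under taking initial segments. The trees without an infinite branch form a
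complete coanalytic set \cite[Theorem 27.1]{K}.

Take the family in Lemma~\ref{Lcantor}. In (i), use $\Phi(t)=|t|$ and identify
$W_A$, for finite non-empty $A$, with the equivalent normalised graphon. In
(ii), let $\cC=\{W_A:A\text{ finite}\}$. For $s=(s_1,\dots,s_m)$, put
\[
A(s)=\{1,\ 1+s_1,\ 1+s_1+s_2,\ \dots,\ 1+s_1+\dots+s_m\}.
\]
Enumerate all finite sequences as $s^1,s^2,\dots$. Map a tree $\tau$ to the
element of $\cC^\N$ whose $n$th term is $W_{A(s^n)}$ if $s^n\in\tau$, and
$W_{\{1\}}$ otherwise. This map is continuous.

Let $F$ be the closure in $2^\N$ of $\{A(s):s\in\tau\}\cup\{\{1\}\}$. Up to the
single graphon $W_{\{1\}}$, the closure in the completion of the terms of our
sequence is the compact set $\{W_A:A\in F\}$. By Lemma~\ref{Lcantor} and
Theorem~\ref{Teq}, relative compactness and relative completeness of the
sequence are thus both equivalent to the finiteness of every $A\in F$.

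An infinite branch of $\tau$ clearly gives an infinite $A\in F$. Conversely,
suppose that $A\in F$ is infinite. Each initial segment of $A$ is an initial
segment of some $A(s)$ with $s\in\tau$, so the successive gaps of $A$ form an
infinite branch of $\tau$. Hence the sequence has either property if and only if
$\tau$ has no infinite branch.
\end{proof}

\end{document}
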